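# Invariant Poisson realizations beyond fixed leaves, compatible actions and compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vallejo and Vorobiev proved that a Poisson structure is isomorphic, near a symplectic leaf $S$, to a $G$-invariant one when $G$ is compact and connected, acts compatibly, and fixes $S$ pointwise. We remove the fixed-point hypothesis and weaken compatibility and compactness. For a compact connected group that only preserves the leaves and the module generated by Hamiltonian vector fields, we find all obstructions to a realization with the same module. They are non-invariance of the symplectic form of $S$ and finitely many characters of $G$. In particular, only the first occurs for semisimple groups. We also determine exactly which connected Lie groups satisfy the theorem for proper actions.

## 1. Introduction

Let $(M,\pi)$ be a smooth Poisson manifold. Write $P=\pi^\sharp:T^*M\to TM$, and call $\mathcal F=P\,\Omega^1(M)$ the *module* of $\pi$. The leafwise symplectic form $\omega$ is normalized by $\iota_{P\alpha}\omega=\alpha|_L$ on each leaf $L$.

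Let a connected Lie group $G$ act on $M$, with generators $a_M$ for $a\in\mathfrak g$. The action need not preserve $\pi$. Let $S$ be a $G$-invariant leaf. An **invariant realization along $S$** consists of

- a $G$-invariant Poisson structure $\bar\pi$ on an invariant neighbourhood of $S$, and
- a diffeomorphism $\phi$ between neighbourhoods of $S$, with $\phi|_S=\mathrm{id}$ and $\phi^*\pi=\bar\pi$.

It is **strict** if $\bar\pi$ also has module $\mathcal F$ near $S$. A realization can exist only if $G$ preserves $\omega_S$.

### Known results

The action is **compatible** if $a_M\in\mathcal F$ for all $a$.

**Theorem** (Vallejo–Vorobiev [VV14, Theorem 4.1]). *Let $G$ be compact and connected and act compatibly. If $G$ preserves $\omega_S$, the leafwise average $\langle\omega\rangle=\int_G g^*\omega\,dg$ defines an invariant Poisson structure near $S$. If $G$ fixes $S$ pointwise, this structure is a strict invariant realization.*

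To my knowledge this is the best previous result on the problem. Later work treats small almost-coupling deformations [VV17] and invariant Poisson connections [AHVV, ARV]. There too the group is compact, and its generators are images of smooth 1-forms under a Poisson tensor. The equivariant normal forms of [MZ, FM, BLM] start from an action that already preserves $\pi$.

Compatibility is much stronger than tangency to the leaves; compare Ginzburg's cotangential and tangential actions [Gi]. For example, near a point where $\pi$ vanishes to second order, every compatible action of a compact connected group is trivial, because its linearization is.

### New results

Call a vector field $Y$ **admissible** if it is tangent to every leaf and $[Y,\mathcal F]\subset\mathcal F$. An action is admissible if its generators are. Compatible actions are admissible, and so are leaf-preserving Poisson actions.

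For $x\in M$ put
$$N_x=\{\alpha(x):\ \alpha\text{ a smooth 1-form with }P\alpha=0\text{ near }x\},\qquad W_x=\ker P_x/N_x .$$
The space $W_x$ underlies the isotropy Lie algebra of $\mathcal F$ [AS, AZ]. For an admissible action we will see that $P=(g^*P)A_g$ for a smooth bundle map $A_g$, which induces a well-defined endomorphism $c_x(g)$ of $W_x$.

**Theorem A.** *Let a compact connected group $G$ act admissibly. Let $S$ be any leaf, not necessarily embedded, and let $x\in S$.*

1. *There are characters $\chi_1,\dots,\chi_r:G\to U(1)$ such that the eigenvalues of $c_x(g)$ are $\chi_1(g),\dots,\chi_r(g)$. Up to order, they depend only on $S$.*

2. *The following are equivalent.*
   - *(i) $\pi$ has a strict invariant realization along $S$.*
   - *(ii) Some invariant Poisson structure near $S$ has module $\mathcal F$ and equals $\pi$ at the points of $S$.*
   - *(iii) $G$ preserves $\omega_S$ and all $\chi_j$ are trivial.*

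   *In that case $\bar\pi$ can be taken to have leafwise form $\langle\omega\rangle$, and $\phi$ to preserve each leaf.*

3. *All $\chi_j$ are trivial in each of the following cases.*
   - *(a) The action is compatible.*
   - *(b) $G$ is semisimple.*
   - *(c) $\operatorname{rank}\pi\le\dim S+2$ near $x$; for instance, $\operatorname{codim}S\le3$.*

   *In these cases an invariant realization exists if and only if $G$ preserves $\omega_S$.*

Case 3(a) contains the Vallejo–Vorobiev theorem and removes its fixed-point hypothesis. That case needs only a better choice of primitive in Moser's argument. The rest requires more, because $\langle\omega\rangle-\omega$ can be unbounded, so that $\bar\pi$ is not a gauge transform of $\pi$.

**Theorem B.** *Let $G$ be a connected Lie group with maximal compact subgroup $K$. The following are equivalent.*

- *(i) $\mathfrak k\cap[\mathfrak g,\mathfrak g]=[\mathfrak k,\mathfrak k]$.*
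- *(ii) Whenever $G$ acts properly on a Poisson manifold, $K$ acts compatibly, and $G$ preserves an embedded leaf $S$ and its form $\omega_S$, there is a $G$-invariant realization along $S$.*

*If (i) fails, there is a counterexample in which $\pi$ is regular, $S$ is closed, and the $G$-action is free, proper and compatible.*

In (ii), elements outside $K$ need not preserve any leaf except $S$. Condition (i) holds if $G$ is compact, abelian, or has finite fundamental group. For semisimple $G$ it is equivalent to finiteness of $\pi_1(G)$. Thus the realization theorem holds for $SL_n(\mathbb C)$ and for $SL_n(\mathbb R)$ with $n\ge3$, and fails for $SL_2(\mathbb R)$ and $Sp_{2n}(\mathbb R)$.

Section 6 shows that the bound on the codimension in Theorem A is sharp, and that neither half of admissibility can be dropped.

### Method and credit

Averaging $\omega$ is the idea of [VV14]. We use Moser's method for Poisson structures (see [AM]), recursion operators in the spirit of Magri–Morosi [MM], Sternberg's coupling form [GLS], and straightening by flows as in [BLM]. The main new ingredient is Proposition 5, a commutativity theorem for recursion operators at a singular point.

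## 2. Tame forms and residues

A *leafwise form* is a choice of a smooth form on each leaf, with no regularity across leaves. It is *extendable* if it is the pullback of a smooth form on $M$.

Leaves are initial submanifolds. Hence a smooth vector field tangent to all leaves restricts smoothly to each of them, and its flow preserves each of them. We apply Cartan calculus leaf by leaf. All notions below also make sense for germs.

A leafwise 2-form $\beta$ is **tame** if there is a smooth bundle map $A:T^*M\to T^*M$, called a *matrix* of $\beta$, such that
$$\iota_{P\alpha}\beta=(A\alpha)|_L\qquad\text{for all }\alpha\text{ and all leaves }L. \tag{1}$$
The form $\omega$ has matrix $1$. The pullback of a smooth 2-form $B$ has matrix $B^\flat P$. A matrix is unique up to adding a smooth $A_0$ with $PA_0=0$, and $A_0(x)$ can be any linear map $T_x^*M\to N_x$.

Skew-symmetry of $\beta$ gives
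$$A^TP=PA, \tag{2}$$
where $A^T:TM\to TM$ is the transpose. So $A(x)$ preserves $\ker P_x$ and $N_x$. The induced map
$$\operatorname{res}_x\beta\in\operatorname{End}(W_x)$$
does not depend on the choice of $A$. We call it the **residue** of $\beta$. Note that $\operatorname{res}_x\omega=1$ and that extendable forms have residue $0$.

**Lemma 1.** *A closed leafwise 2-form $\beta$ is, near $x$, the leafwise form of a Poisson structure with module $\mathcal F$ if and only if $\beta$ is tame near $x$, $\beta_x$ is nondegenerate, and $\operatorname{res}_x\beta$ is invertible.*

*Proof.* Assume the three conditions, and let $A$ be a matrix of $\beta$. Then $A(x)$ is invertible on $T_x^*M/\ker P_x$ and on $W_x$. Adding a suitable $A_0$ makes it the identity on $N_x$, so we may assume that $A$ is invertible near $x$.

By (1), $\bar P=PA^{-1}$ satisfies $\iota_{\bar P\alpha}\beta=\alpha|_L$. Thus $\bar P$ is a smooth bivector with module $\mathcal F$ that inverts $\beta$ on each leaf. It is Poisson because $\beta$ is closed.

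Conversely, suppose $\bar P$ has module $\mathcal F$ and leafwise form $\beta$. Locally $P=\bar PA$ and $\bar P=PA'$ with $A,A'$ smooth, and $A$ is a matrix of $\beta$. Since $P$ and $\bar P$ have the same kernels, $A'$ acts on $W_x$. It inverts $A$ there, because $P(A'A-1)=0$. ∎

**Lemma 2 (Moser).** *Let $\theta$ be a leafwise 1-form such that $\theta(P\alpha)$ is smooth for every $\alpha\in\Omega^1(M)$ and $d\theta$ is tame. Suppose that $\theta$ vanishes on the leaf $S$ and that $\operatorname{res}_xd\theta$ is nilpotent for all $x\in S$.*

*Then near $S$, $\omega+d\theta$ is the leafwise form of a Poisson structure $\bar\pi$ with module $\mathcal F$. Moreover $\bar\pi=\phi^*\pi$ for a leaf-preserving diffeomorphism $\phi$ between neighbourhoods of $S$ with $\phi|_S=\mathrm{id}$.*

*Proof.* Let $B$ be a matrix of $d\theta$ and put $\omega_t=\omega+t\,d\theta$. By the proof of Lemma 1, near each point of $[0,1]\times S$ the form $\omega_t$ has an invertible matrix $1+tB+A_0$. The leafwise inverse $P_t$ of $\omega_t$ does not depend on these choices. So it is a smooth family of Poisson structures with module $\mathcal F$, defined for $t\in[0,1]$ on one neighbourhood of $S$.

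Define $V_t$ on each leaf by $\iota_{V_t}\omega_t=-\theta$. Then $\alpha(V_t)=\theta(P_t\alpha)$, and locally $P_t\alpha=P(1+tB+A_0)^{-1}\alpha$. Hence $V_t$ is a smooth time-dependent vector field.

It vanishes on $S$, so its flow $\phi_t$ exists for $t\in[0,1]$ on a neighbourhood of $S$ and fixes $S$. On each leaf,
$$\tfrac d{dt}\phi_t^*\omega_t=\phi_t^*(d\iota_{V_t}\omega_t+d\theta)=0.$$
Take $\phi=\phi_1^{-1}$. ∎

**Lemma 3.** *A smooth vector field $Y$ tangent to the leaves is admissible if and only if $\mathcal L_Y\omega$ is tame. A smooth $B$ is a matrix of $\mathcal L_Y\omega$ if and only if $\mathcal L_YP=-PB$.*

*In that case, if $\beta$ is closed and tame with matrix $A$, then:*

- *(a) $\mathcal L_Y\beta$ is closed and tame, with matrix $\mathcal L_YA+AB$;*
- *(b) $A^TY$ is admissible, and $\mathcal L_{A^TY}\omega=\mathcal L_Y\beta$;*
- *(c) if $Y\in\mathcal F$, then $\mathcal L_Y\beta$ is extendable.*

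*Proof.* We have $[Y,P\alpha]=(\mathcal L_YP)\alpha+P\mathcal L_Y\alpha$. Using local coframes and a partition of unity, we see that $Y$ is admissible exactly when $\mathcal L_YP=-PB$ for some smooth $B$.

Applying $\mathcal L_Y$ to (1) gives
$$\iota_{P\alpha}\mathcal L_Y\beta+\iota_{(\mathcal L_YP)\alpha}\beta=((\mathcal L_YA)\alpha)|_L .$$
For $\beta=\omega$ this proves the two equivalences, and for general $\beta$ it proves (a).

By (1) and (2), $A^TY$ is tangent to the leaves and $\iota_{A^TY}\omega=\iota_Y\beta$. Applying $d$ proves (b). Finally, $\mathcal L_{P\alpha}\beta=d(A\alpha)|_L$, which proves (c). ∎

The next argument is the usual ODE proof that flows preserve a singular foliation; compare [GY].

**Lemma 4.** *Let $Y$ be admissible with flow $\psi_t$, and let $\beta$ be closed and tame. Then $\psi_t^*\beta$ has a matrix that is smooth in $t$, and also in parameters if $Y$ and the map $B$ of Lemma 3 are. Moreover,*
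$$\tfrac d{dt}\operatorname{res}_x\psi_t^*\beta=\operatorname{res}_x(\mathcal L_Y\psi_t^*\beta). \tag{3}$$
*The characteristic polynomial of $\operatorname{res}_x\beta$ is constant along each leaf.*

*Proof.* Solve the pointwise linear equation $\dot C_t=-C_t\,\psi_t^*B$ with $C_0=1$. The tensors $\psi_t^*P$ and $PC_t$ solve the same linear initial value problem, so they are equal. Hence $(\psi_t^*A)C_t^{-1}$ is a matrix of $\psi_t^*\beta$. Its $t$-derivative is a matrix of $\mathcal L_Y\psi_t^*\beta$, which gives (3).

If $Y$ is Hamiltonian, we can take $C_t=1$, so $\operatorname{res}_x\psi_t^*\beta$ is conjugate to $\operatorname{res}_{\psi_t(x)}\beta$. It is also constant in $t$, by (3) and Lemma 3(c). Any two points of a leaf are joined by finitely many Hamiltonian trajectories. ∎

## 3. A commutativity theorem for residues

Fix $x\in M$. Let $\mathcal R\subset\operatorname{End}(W_x)$ be the real algebra generated by the residues of all germs at $x$ of closed tame 2-forms. It is unital and finite-dimensional. Let $\mathcal J$ be its radical. Recall that $\mathcal J$ is nilpotent and contains every one-sided ideal consisting of nilpotent elements, and that $\mathcal R/\mathcal J$ is a product of simple algebras.

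**Proposition 5.** *Let $Y$ be an admissible germ at $x$, and put $\kappa=\operatorname{res}_x\mathcal L_Y\omega$. For every closed tame germ $\beta$ with residue $b$,*
$$\operatorname{res}_x\mathcal L_Y\beta\ \equiv\ b\kappa\ \equiv\ \kappa b\pmod{\mathcal J}.$$
*In particular, $\kappa$ is central in $\mathcal R/\mathcal J$.*

*Proof.* **Step 0: reduction to $P(x)=0$.** By Weinstein's splitting theorem [We], $M$ is locally a product $U\times T$, where $U$ is symplectic and the Poisson structure of the slice $T\ni x$ vanishes at $x$.

The spaces $W_x$ for $M$ and for $T$ coincide. Restriction to $T$ and pullback from $T$ both preserve closedness, tameness and residues. So the two algebras $\mathcal R$ coincide as well.

The $U$-component of $Y$ lies in $\mathcal F$, and by Lemma 3(c) we may subtract it. Then $Y$ is tangent to $T$, and $\mathcal L_Y$ commutes with restriction to $T$. In particular $Y|_T$ is admissible, by Lemma 3.

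We may therefore work near $x=0$ in $\mathbb R^n$, with $P(0)=0$. Regard tensors as matrix-valued functions of $y\in\mathbb R^n$, and write $\partial_v$ for the entrywise directional derivative. If a vector field $X$ has Jacobian $J$, then
$$\mathcal L_XP=\partial_XP-JP-PJ^T,\qquad \mathcal L_XA=\partial_XA+J^TA-AJ^T. \tag{4}$$

Call the germ of a matrix of a closed tame form a *generator*. Let $\mathcal M$ be the real algebra they generate, and let $E\mapsto\bar E$ be the natural surjection $\mathcal M\to\mathcal R$. Let $\mathcal C\subset\mathcal M$ be the two-sided ideal generated by commutators of generators. Its image $\mathcal I$ is the ideal generated by all commutators in $\mathcal R$. By (2), $E^T$ preserves $\operatorname{im}P(y)$ for every $E\in\mathcal M$.

**Step 1: an estimate.** We claim that for each $C\in\mathcal C$ there is a constant $k$ such that
$$|\partial_{C^Tv}P(y)|\le k\,|v|\,|P(y)|\qquad\text{for $y$ near $0$ and }v\in\operatorname{im}P(y). \tag{5}$$
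Write $\approx$ for equality up to an error $O(|v||P(y)|)$, uniformly in such $y$ and $v$.

Let $A$ be a generator. Choose a Hamiltonian field $X$ with $X(y)=v$, and let $J$ be its Jacobian. The Jacobian of $A^TX$ at $y$ is $A^TJ+R$, where $Rw=(\partial_wA^T)v$. By Lemma 3, $\mathcal L_{A^TX}P=-P\,\mathcal L_XA$. Expanding this with (4), and using $PA=A^TP$ and $\partial_XP=JP+PJ^T$, gives
$$\partial_{A^Tv}P=A^T\partial_vP+RP+PR^T-P\,\partial_vA .$$
This identity and the derivative of (2) give, respectively,
$$\partial_{A^Tv}P\approx A^T\partial_vP,\qquad A^T\partial_vP\approx(\partial_vP)A. \tag{6}$$
For two generators $A$ and $B$ it follows that
$$A^TB^T\partial_vP\approx A^T\partial_{B^Tv}P\approx(\partial_{B^Tv}P)A\approx B^T(\partial_vP)A\approx B^TA^T\partial_vP .$$
Iterating (6) also gives $\partial_{E^Tv}P\approx E^T\partial_vP$ for all $E\in\mathcal M$. So for $C=E_1[A,B]E_2$,
$$\partial_{C^Tv}P\approx E_2^T\,[B^T,A^T]\,\partial_{E_1^Tv}P\approx0.$$
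Such elements span $\mathcal C$, which proves (5).

**Step 2: a consequence of tangency.** We claim that for $C\in\mathcal C$, the linearization at $0$ of $Z=C^TY$ has purely imaginary spectrum. Note that $Z$ is tangent to the leaves, so it vanishes wherever $P$ does.

Suppose the claim is false. By the stable manifold theorem, $Z$ or $-Z$ has a nonconstant trajectory $y(t)$, $t\ge0$, that stays near $0$ and converges to $0$ exponentially. By (5) and $Y(0)=0$,
$$\Big|\tfrac d{dt}P(y(t))\Big|\le k'\,|y(t)|\,|P(y(t))| .$$
Gronwall's inequality, run backwards from time $t$, gives
$$|P(y(0))|\le|P(y(t))|\exp\Big(k'\int_0^\infty|y(s)|\,ds\Big).$$
The right side tends to $0$ as $t\to\infty$. Hence $P(y(0))=0$, and so $Z(y(0))=0$. This contradicts the choice of a nonconstant trajectory.

**Step 3: the first congruence.** Let $J$ now be the Jacobian of $Y$. If $P\alpha=0$ near $0$, then $\alpha(Y)=0$, and differentiating at $0$ gives $J(0)^T\alpha(0)=0$. So $J(0)^T$ kills $N_0$ and induces an endomorphism $D=D_Y$ of $W_0$. By Lemma 3(a) and (4),
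$$\operatorname{res}_0\mathcal L_Y\beta=[D,b]+b\kappa. \tag{7}$$
It follows that $[D,\mathcal R]\subset\mathcal R$.

For $E\in\mathcal M$, the field $E^TY$ is admissible by Lemma 3(b), and $D_{E^TY}=D\bar E$. Applying the last inclusion to these fields gives $[Dr,\mathcal R]\subset\mathcal R$ for all $r\in\mathcal R$. Hence
$$D[r,s]=[Dr,s]-[D,s]r\in\mathcal R\qquad(r,s\in\mathcal R).$$
The ideal $\mathcal I$ is spanned by the elements $[r,s]u$, because $u[r,s]=[ur,s]-[u,s]r$. So $D\mathcal I$ is a right ideal of $\mathcal R$.

By Step 2, every element of $D\mathcal I$ has purely imaginary spectrum. So does its square, which also lies in $D\mathcal I$. Every element is therefore nilpotent, and $D\mathcal I\subset\mathcal J$.

Write $\mathcal R/\mathcal J=\mathcal R_1\times\mathcal R_2$, where $\mathcal R_1$ is the product of the commutative simple factors. Then $\mathcal R_2$ is the image of $\mathcal I$. Choose $e\in\mathcal I$ mapping to the unit of $\mathcal R_2$. For $r\in\mathcal R$,
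$$[D,r]\,e=D(re)-r(De)\in\mathcal J,$$
so the $\mathcal R_2$-component of $[D,r]$ is zero.

The automorphisms $\exp(t\operatorname{ad}D)$ of $\mathcal R$ preserve $\mathcal J$ and $\mathcal I$, so they act on $\mathcal R_1$. They act trivially, because a finite product of copies of $\mathbb R$ and $\mathbb C$ has only finitely many $\mathbb R$-algebra automorphisms. So the $\mathcal R_1$-component of $[D,r]$ is zero too.

Thus $[D,\mathcal R]\subset\mathcal J$, and (7) gives
$$\operatorname{res}_0\mathcal L_Y\beta\equiv b\kappa\pmod{\mathcal J}. \tag{8}$$

**Step 4: reversing products.** For a noncommutative polynomial $w$ in the generators, let $A_w\in\mathcal M$ be its value. Let $w^\dagger$ be obtained by reversing each monomial of $w$. By (2), $A_w^TP=PA_{w^\dagger}$.

Suppose $\bar A_w=0$. We show that $\bar A_{w^\dagger}$ is nilpotent. Since $A_w(0)$ takes values in $N_0$, we can write $A_w=A_0+E$ with $PA_0=0$ and $E(0)=0$. Then $A_0^TP=0$, so $E^TP=PA_{w^\dagger}$. Therefore $(E^T)^jP=PA_{w^\dagger}^{\,j}$ for all $j$.

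Let $p_y$ be the characteristic polynomial of $E(y)$. By Cayley–Hamilton,
$$P(y)\,p_y\big(A_{w^\dagger}(y)\big)=0 .$$
The second factor is smooth in $y$, and $p_0(\lambda)=\lambda^n$. So $A_{w^\dagger}(0)^n$ takes values in $N_0$, as required.

The set $\{\bar A_{w^\dagger}:\bar A_w=0\}$ is thus an ideal of nilpotent elements, and lies in $\mathcal J$. Consequently $\bar A_w\mapsto\bar A_{w^\dagger}+\mathcal J$ is a well-defined surjective anti-homomorphism $\mathcal R\to\mathcal R/\mathcal J$. It kills $\mathcal J$, whose image is a nilpotent ideal.

We obtain an anti-homomorphism of $\mathcal R/\mathcal J$ to itself that fixes the class of the residue of every closed tame form. The elements $b$, $\kappa$ and $\operatorname{res}_0\mathcal L_Y\beta$ are all such residues. Applying this map to (8) gives $\operatorname{res}_0\mathcal L_Y\beta\equiv\kappa b$. ∎

## 4. Proof of Theorem A

Choose matrices of $\mathcal L_{a_M}\omega$ that are linear in $a\in\mathfrak g$. By Lemma 4, $\exp(a)^*\omega$ has a matrix that is smooth in $a$. Since $\exp$ is onto, every $g^*\omega$ is tame. Its matrices are exactly the smooth maps $A_g$ with $P=(g^*P)A_g$, so
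$$c_x(g)=\operatorname{res}_x g^*\omega .$$
Put $\kappa_a=\operatorname{res}_x\mathcal L_{a_M}\omega$.

**Part 1.** Let $\beta$ be closed and tame, and put $b(t)=\operatorname{res}_x\exp(ta)^*\beta$. By (3) and Proposition 5, $\dot b\equiv b\kappa_a$ modulo $\mathcal J$. Hence $b(1)\equiv b(0)e^{\kappa_a}$. Taking $\beta=\omega$ and then $\beta=g^*\omega$ gives
$$c_x(\exp a)\equiv e^{\kappa_a},\qquad c_x(g\exp a)\equiv c_x(g)\,c_x(\exp a).$$
So $c_x$ induces a continuous homomorphism from $G$ to the units of the centre of $\mathcal R/\mathcal J$.

Take a composition series of $W_x\otimes\mathbb C$ as a module over $\mathcal R\otimes\mathbb C$. On each simple quotient $\mathcal J$ acts by zero, and the centre of $\mathcal R/\mathcal J$ acts by scalars by Schur's lemma. In an adapted basis, all $c_x(g)$ and $\kappa_a$ are therefore triangular. Their diagonal entries are $\chi_j(g)$ and $d\chi_j(a)$, for continuous homomorphisms $\chi_j:G\to\mathbb C^\times$. These are unitary because $G$ is compact.

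By Lemma 4, $\sum_j\chi_j(g)$ is independent of $x\in S$. By linear independence of characters, so is the unordered list of the $\chi_j$.

**Part 2.** (i)⇒(ii). If $\phi|_S=\mathrm{id}$, then $d\phi$ is the identity on $TS$. So $\phi^*\pi=\pi$ at the points of $S$.

(ii)⇒(iii). Clearly $\omega_S$ is invariant. By Lemma 1, the leafwise form $\beta$ of the invariant structure is tame near $x$, with invertible residue $b$. By Proposition 5,
$$0=\operatorname{res}_x\mathcal L_{a_M}\beta\equiv b\kappa_a\pmod{\mathcal J}.$$
Thus $\kappa_a\in\mathcal J$ for all $a$. So every $d\chi_j$ vanishes, and every $\chi_j$ is trivial.

(iii)⇒(i). As in [VV14, §2], choose a compactly supported probability measure $\nu$ on $\mathfrak g$ whose image under $\exp$ is Haar measure. Integrating matrices shows that $\langle\omega\rangle=\int\exp(a)^*\omega\,d\nu(a)$ is closed and tame. Put $\beta=\omega-\langle\omega\rangle$ and
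$$\theta=\int_{\mathfrak g}\int_0^1\iota_{a_M}\exp(ta)^*\beta\;dt\,d\nu(a).$$
We check the hypotheses of Lemma 2.

- On each leaf, $d\theta=\langle\beta\rangle-\beta=\langle\omega\rangle-\omega$, which is tame.
- Let $A_{ta}$ be a smooth family of matrices of $\exp(ta)^*\beta$. Then $\theta(P\alpha)=-\iint(A_{ta}\alpha)(a_M)\,dt\,d\nu$, which is smooth.
- The form $\beta$ vanishes on $S$ because $\omega_S$ is invariant. Hence so does $\theta$.
- At each $x\in S$, $\operatorname{res}_xd\theta=\int_G(c_x(g)-1)\,dg$ is strictly triangular in the basis of Part 1, hence nilpotent.

Lemma 2 now gives (i), together with the last assertion of Part 2.

**Part 3.** In case (a), $\kappa_a=0$ by Lemma 3(c). In case (b), $G$ has no nontrivial characters.

In case (c), the eigenvalues $d\chi_j(a)$ of $\kappa_a$ are purely imaginary, so it suffices to show that they are real. Restrict $\mathcal L_{a_M}\omega$ to the slice $T$ of Step 0, and let $A$ be a matrix of the restriction. The leaves of $T$ have dimension at most $2$. So for each $y\in T$ there is a real number $u(y)$ with $P(y)\,(A(y)-u(y))=0$.

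Let $E(y)$ be the real spectral projector of $A(y)$ for the eigenvalues close to the non-real eigenvalues of $A(x)$. It is smooth near $x$. The map $A(y)-u(y)$ is invertible on $\operatorname{im}E(y)$, so $PE=0$ near $x$. Hence $\operatorname{im}E(x)\subset N_x$, and $\kappa_a$ has real spectrum. ∎

**Corollary 6.** *If a compact connected semisimple group acts admissibly, then $\langle\omega\rangle$ defines a smooth invariant Dirac structure on all of $M$.*

*Proof.* At each $x$, the residue of $\langle\omega\rangle$ is unipotent by Parts 1 and 3(b). As in Lemma 1, choose a matrix $A$ that is invertible on $\ker P_x$. Then $\alpha\mapsto(P\alpha,A\alpha)$ is injective near $x$. By dimension, its image is the Lagrangian family
$$\{(v,\xi):v\in TL,\ \xi|_L=\iota_v\langle\omega\rangle\}.$$
This family is therefore smooth. It is involutive because $\langle\omega\rangle$ is closed. ∎

For compatible actions the corresponding statement is [VV14, Proposition 3.1].

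## 5. Proof of Theorem B

We use three standard facts.

- The group $K$ is connected and $G/K$ is diffeomorphic to some $\mathbb R^m$ (Cartan–Iwasawa–Malcev). We identify the two, with $eK=0$, and fix a smooth section $s:\mathbb R^m\to G$ with $s(0)=e$.
- Every proper smooth $G$-manifold has a smooth equivariant map $f$ to $G/K$ (Abels [Ab]).
- A closed invariant submanifold of a proper $G$-manifold has an invariant tubular neighbourhood [Ka].

### (i) implies (ii)

**Step 1: a slice.** The embedded leaf $S$ is closed in the invariant open set $M\setminus(\overline S\setminus S)$. So we may replace $M$ by an invariant tubular neighbourhood of $S$, with equivariant retraction $r:M\to S$.

Apply Theorem A to $K$. Since realizations compose, we may assume that $\pi$ is $K$-invariant, although now defined only on a $K$-invariant neighbourhood $M_0$ of $S$. The module has not changed, so $a_M=P\rho_a$ for $a\in\mathfrak k$, with $\rho_a$ smooth and linear in $a$.

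For $a,b\in\mathfrak k$ we have $\iota_{[a_M,b_M]}\omega=d(\rho_b(a_M))$ on each leaf. Hence there is a linear map $c\mapsto\mu_c$ from $[\mathfrak k,\mathfrak k]$ to $C^\infty(M_0)$ with
$$\iota_{c_M}\omega=d\mu_c. \tag{9}$$
Averaging over $K$, we make $\mu$ equivariant.

By equivariance, $f$ and $f|_S$ are submersions. Let $Q$ be the set of points of $f^{-1}(0)\cap M_0$ where $df\circ P$ is onto. It is a $K$-invariant open subset of $f^{-1}(0)$, it is transverse to the leaves, and it contains $S_0=S\cap f^{-1}(0)$. Using $(v,q)\mapsto s(v)q$, identify
$$GQ=G\times_KQ=\mathbb R^m\times Q .$$
This is an invariant open neighbourhood of $S=\mathbb R^m\times S_0$, and $f$ is the first projection.

Below, $\Lambda$ ranges over the connected components of the intersections of $Q$ with the leaves. Each $\Lambda$ is $K$-invariant, and the pullback $\sigma$ of $\omega$ to $\Lambda$ is closed and $K$-invariant. We also write $\sigma$ for its pullback to products with $\Lambda$.

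**Step 2: an invariant model.** Choose $K$-invariant complements of $[\mathfrak k,\mathfrak k]$ in $[\mathfrak g,\mathfrak g]$ and of $\mathfrak k+[\mathfrak g,\mathfrak g]$ in $\mathfrak g$. By (i), their sum is a complement of $\mathfrak k$ in $\mathfrak g$. The resulting equivariant projection $p:\mathfrak g\to\mathfrak k$ maps $[\mathfrak g,\mathfrak g]$ into $[\mathfrak k,\mathfrak k]$.

The form $\vartheta=p(g^{-1}dg)$ is a left-invariant connection on $G\to G/K$. On left-invariant fields, its curvature is
$$F(\xi,\xi')=[p\xi,p\xi']-p[\xi,\xi']\in[\mathfrak k,\mathfrak k].$$
We can therefore define a 2-form on $G\times\Lambda$ by
$$\big((\xi,w),(\xi',w')\big)\longmapsto\sigma\big(w+\vartheta(\xi)_M,\ w'+\vartheta(\xi')_M\big)-\mu_{F(\xi,\xi')} .$$
It is left $G$-invariant, and basic for the action $k\cdot(g,q)=(gk^{-1},kq)$. So it descends to a $G$-invariant form $\Omega$ on $G\Lambda=G\times_K\Lambda$. In a basis $e_i$ of $\mathfrak k$, the form on $G\times\Lambda$ is
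$$\sigma+\sum_i\vartheta^i\wedge\rho_{e_i}+\tfrac12\sum_{i,j}\rho_{e_i}\big((e_j)_M\big)\,\vartheta^i\wedge\vartheta^j-\langle\mu,F\rangle. \tag{10}$$

To see that $\Omega$ is closed, pull (10) back by a local section of $G\to G/K$ that is horizontal at a given point. Over that point $\vartheta=0$, $d\vartheta=F$ and $dF=0$. So there
$$d\Omega=\sum_iF^i\wedge\rho_{e_i}-\langle d\mu\wedge F\rangle,$$
which vanishes by (9).

Now pull (10) back by $s$. This shows that $\Omega-\sigma$ is the restriction to $\mathbb R^m\times\Lambda$ of a single smooth 2-form on $\mathbb R^m\times Q$, whose pullback to $0\times Q$ is zero. The radial homotopy operator of $\mathbb R^m$ commutes with restriction to $\mathbb R^m\times\Lambda$. It yields a smooth 1-form $\eta_1$ on $\mathbb R^m\times Q$ with
$$\Omega=\sigma+d\eta_1\qquad\text{on every }\mathbb R^m\times\Lambda. \tag{11}$$

**Step 3: straightening the leaves.** Near $S$ there are fields $X_i=P\alpha_i$, for $i=1,\dots,m$, with
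$$df(X_i)=\partial/\partial v_i,\qquad X_i|_S=\partial/\partial v_i .$$
Indeed, choose $\alpha_i$ along $S$ to satisfy the second condition and extend them. The matrix with columns $df(P\alpha_i)$ is the identity on $S$, and we correct the $\alpha_i$ by its inverse.

Let $\Phi(v,q)$ be the time-one flow of $\sum v_iX_i$ applied to $q\in Q$. Its domain $U\subset\mathbb R^m\times Q$ is open, star-shaped in $v$, and contains $S$. We have $\Phi|_S=\mathrm{id}$ and $f(\Phi(v,q))=v$. For fixed $v$, $\Phi$ is an open embedding into $f^{-1}(v)$. Hence $\Phi$ is an open embedding.

It maps $U\cap(\mathbb R^m\times\Lambda)$ into the leaf containing $\Lambda$, which has the same dimension. So the leaves of $\Phi^*\pi$ are the components of the sets $U\cap(\mathbb R^m\times\Lambda)$. The homotopy formula for $\Phi_t(v,q)=\Phi(tv,q)$ gives, on these leaves,
$$\Phi^*\omega=\sigma+d\eta_0,\qquad \eta_0=\int_0^1\sum_iv_i\,\Phi_t^*\alpha_i\,dt. \tag{12}$$

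**Step 4: conclusion.** Put $\eta=\eta_1-\eta_0$, and let $\eta_S$ be its pullback to $S$. By (11) and (12), $d\eta_S=\Omega_S-\omega_S$, which is $G$-invariant. The smooth 1-form $\theta=\eta-r^*\eta_S$ on $U$ pulls back to zero on $S$, and
$$\Phi^*\omega+d\theta=\Omega-r^*(\Omega_S-\omega_S)=:\bar\omega .$$
The right side is defined and $G$-invariant on every $G\Lambda$.

Since $\theta$ is extendable, Lemma 2 applies to $(U,\Phi^*\pi)$. On a neighbourhood $U'$ of $S$, the inverse of $\bar\omega$ is a smooth Poisson structure $\bar\pi=(\Phi\circ\phi)^*\pi$, with $\phi|_S=\mathrm{id}$. As $\bar\omega$ is invariant, the translates of $\bar\pi$ agree on overlaps. They define an invariant Poisson structure on $GU'$. ∎

### If (i) fails, then (ii) fails

Choose $z\in\mathfrak k\cap[\mathfrak g,\mathfrak g]$ outside $[\mathfrak k,\mathfrak k]$. Choose $\lambda\in\mathfrak k^*$ vanishing on $[\mathfrak k,\mathfrak k]$ with $\lambda(z)=1$. It defines a closed bi-invariant 1-form on $K$, which is not exact because it has no zeros. Pull it back to $G\cong\mathbb R^m\times K$.

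Let $\varphi$ be the angle on $S^1$, and put
$$S=T^*(G\times S^1),\qquad \omega_t=\omega_{\rm can}+t\,\lambda\wedge d\varphi .$$
Each $\omega_t$ is symplectic. Let $\pi$ be the regular Poisson structure on $M=S\times\mathbb R$ with leaves $(S\times\{t\},\omega_t)$, and identify $S$ with $S\times\{0\}$.

Let $G$ act by the cotangent lift of left translation. This action is free and proper, and it preserves $\omega_0$. It is compatible, because it is tangent to the leaves and $\pi$ is regular.

Suppose $(\bar\pi,\phi)$ is an invariant realization along $S$. We may take the domain of $\phi$ to be $K$-invariant. Near $S$, the fields $Y_a=\phi_*a_M$ preserve $\pi$ for all $a\in\mathfrak g$, and so does the $K$-action $k\star y=\phi(k\,\phi^{-1}(y))$.

Let $C=K\times S^1$, viewed inside the zero section. Choose a connected relatively compact open neighbourhood $O$ of $C$ in $S$, and $\varepsilon>0$, such that $O\times(-\varepsilon,\varepsilon)$ lies in the image of $\phi$.

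On this set $Y_a(t)$ is a Casimir function. So $Y_a=u(t)\partial_t+V_t$, with $V_t$ tangent to $O$. Since $Y_a$ is Poisson,
$$u(t)\,\lambda\wedge d\varphi+d\iota_{V_t}\omega_t=0 .$$
The form $\lambda\wedge d\varphi$ is not exact on $C$, so $u=0$. Thus every $Y_a$ is a symplectic vector field on each $O\times\{t\}$. Brackets of symplectic fields are Hamiltonian and $z\in[\mathfrak g,\mathfrak g]$, so $\iota_{Y_z}\omega_t$ is exact there.

For small $t$, define $\Psi_t:C\to M$ by $\Psi_t(k,\varphi)=k\star((e,\varphi),t)$. The map $\Psi_0$ is the inclusion. By compactness of $C$, the image of $\Psi_t$ lies in $O\times(-\varepsilon,\varepsilon)$. Since $K$ is connected and the $Y_a$ are tangent to the slices, it lies in $O\times\{t\}$.

The form $\gamma=\Psi_t^*\omega_t$ is $K$-invariant and cohomologous to $t\,\lambda\wedge d\varphi$. By averaging, $\gamma=t\,\lambda\wedge d\varphi+d\zeta$ with $\zeta$ invariant. Therefore
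$$\Psi_t^*(\iota_{Y_z}\omega_t)=\iota_{z_C}\gamma=t\,d\varphi-d\big(\zeta(z_C)\big).$$
For $t\ne0$ the right side is not exact, while the left side is. This is a contradiction. ∎

## 6. Examples and sharpness

In each example, $S$ is the origin.

**Example 1: admissible actions that are not compatible.** On the unit disc let
$$\pi=\frac{(x^2+y^2)^k}{1+x}\,\partial_x\wedge\partial_y,\qquad k\ge1 .$$
Rotations act admissibly but not compatibly. Theorem A, case 3(c), gives the realization $\bar\pi=(x^2+y^2)^k\partial_x\wedge\partial_y$. Here $\langle\omega\rangle-\omega=\pm x(x^2+y^2)^{-k}dx\wedge dy$ is unbounded, so $\bar\pi$ is not a gauge transform of $\pi$.

For a semisimple example, let $r$ be the radius on $\mathbb C^2$, and let $\lambda$ be the radial pullback of the standard contact form of $S^3$. The form $\omega_0=d(e^{2/r^2}\lambda)$ is symplectic away from $0$. Its inverse $P_0$ is $e^{-2/r^2}$ times a tensor all of whose derivatives are bounded by powers of $1/r$ near $0$. So $P_0$ extends smoothly by zero.

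For any smooth 1-form $\eta$ on $\mathbb C^2$, put $\omega=\omega_0+d(e^{1/r^2}\eta)$. Then $\omega^\flat P_0-1$ extends smoothly and is flat at $0$. So near $0$, $\omega$ defines a Poisson structure with the same module as $P_0$. The group $SU(2)$ acts admissibly but not compatibly, and case 3(b) applies.

**Example 2: the characters obstruct in codimension four.** On $\mathbb C^2$ let
$$\pi=z^2\,\partial_z\wedge\partial_w+\bar z^2\,\partial_{\bar z}\wedge\partial_{\bar w},$$
and let the circle act by $(z,w)\mapsto(e^{it}z,w)$. The leaves are $\{z\neq0\}$ and the points of $\{z=0\}$, and each is preserved.

The form $\omega$ is a multiple of $\operatorname{Re}(z^{-2}dz\wedge dw)$. Its pullback by $e^{it}$ has a constant matrix, smooth in $t$, with eigenvalues $e^{\pm it}$. Also $N_0=0$. So the action is admissible and its characters are nontrivial.

In this example there is no invariant realization at all, strict or not. If there were one, taking quadratic parts at $0$ would give a linear circle action that preserves $\pi$ and is linearly conjugate to the given action. Its fixed space would have real dimension $2$.

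Such an action preserves the span of the coefficients $z^2,\bar z^2$. The only squares of linear forms in this span are the multiples of $z^2$ and of $\bar z^2$. So $z$ is a weight vector, of weight $k$ say, and both summands of $\pi$ are invariant. The action then preserves the span of $\partial_z,\partial_w$, so it is complex linear, with weights $(k,l)$. Invariance of $z^2\partial_z\wedge\partial_w$ forces $l=k$. The fixed space therefore has dimension $0$ or $4$, a contradiction.

**Example 3: both halves of admissibility are needed, even for semisimple groups.** Let $SO(4)$ act in the standard way on $\mathbb R^4$, and on $\mathbb R^4\times\mathbb R$ through the first factor. Generic stabilizers are copies of $SO(3)$, so every invariant bivector has rank at most $2$. The following two structures have rank $4$ on a dense open set, so neither has an invariant realization.

- The structure $P_0$ of Example 1. Here $SO(4)$ preserves every leaf.
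- The structure $t(\partial_1\wedge\partial_2+\partial_3\wedge\partial_4)$ on $\mathbb R^4\times\mathbb R$. Here the generators of $SO(4)$ normalize $\mathcal F$, which is generated by the fields $t\,\partial_i$.

## References

[Ab] H. Abels, *Parallelizability of proper actions, global K-slices and maximal compact subgroups*, Math. Ann. 212 (1974), 1–19.

[AHVV] M. Avendaño-Camacho, I. Hasse-Armengol, E. Velasco-Barreras, Yu. Vorobiev, *The method of averaging for Poisson connections on foliations and its applications*, J. Geom. Mech. 12 (2020), 343–361. See also arXiv:1904.05561.

[AM] A. Alekseev, E. Meinrenken, *Poisson geometry and the Kashiwara–Vergne conjecture*, C. R. Math. Acad. Sci. Paris 335 (2002); arXiv:math/0209346.

[ARV] M. Avendaño-Camacho, J. C. Ruíz-Pantaleón, Yu. Vorobiev, *On gauge Poisson brackets with prescribed symmetry*, arXiv:2312.09998.

[AS] I. Androulidakis, G. Skandalis, *The holonomy groupoid of a singular foliation*, J. Reine Angew. Math. 626 (2009), 1–37.

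[AZ] I. Androulidakis, M. Zambon, *Almost regular Poisson manifolds and their holonomy groupoids*, arXiv:1606.09269.

[BLM] H. Bursztyn, H. Lima, E. Meinrenken, *Splitting theorems for Poisson and related structures*, J. Reine Angew. Math. 754 (2019), 281–312.

[FM] P. Frejlich, I. Mărcuț, *The normal form theorem around Poisson transversals*, Pacific J. Math. 287 (2017), 371–391.

[Gi] V. L. Ginzburg, *Equivariant Poisson cohomology and a spectral sequence associated with a moment map*, arXiv:dg-ga/9611002.

[GLS] V. Guillemin, E. Lerman, S. Sternberg, *Symplectic Fibrations and Multiplicity Diagrams*, Cambridge University Press, 1996.

[GY] A. Garmendia, O. Yudilevich, *On the inner automorphisms of a singular foliation*, Math. Z. 293 (2019), 725–729.

[Ka] M. Kankaanrinta, *Equivariant collaring, tubular neighbourhood and gluing theorems for proper Lie group actions*, Algebr. Geom. Topol. 7 (2007), 1–27.

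[MM] F. Magri, C. Morosi, *A geometrical characterization of integrable Hamiltonian systems through the theory of Poisson–Nijenhuis manifolds*, Quaderno S 19, Università di Milano, 1984.

[MZ] E. Miranda, N. T. Zung, *A note on equivariant normal forms of Poisson structures*, Math. Res. Lett. 13 (2006), 1001–1012.

[VV14] J. A. Vallejo, Yu. Vorobiev, *Invariant Poisson realizations and the averaging of Dirac structures*, SIGMA 10 (2014), 096; arXiv:1405.0574.

[VV17] J. A. Vallejo, Yu. Vorobiev, *G-invariant deformations of almost-coupling Poisson structures*, SIGMA 13 (2017), 022; arXiv:1610.09898.

[We] A. Weinstein, *The local structure of Poisson manifolds*, J. Differential Geom. 18 (1983), 523–557.
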